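\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp conditions for synchronization in repulsively cross-coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identical chaotic oscillators can synchronize completely through a single repulsive cross-coupling link, but the known rule for choosing the link is empirical and has counterexamples. Here we derive a condition from the vector field. If the Jacobian entry conjugate to the link is negative, two averages along the uncoupled motion control the master stability function at strong coupling. Their negativity on all invariant measures is sufficient for synchronization and, up to equality, it is necessary on periodic orbits. In three dimensions we also find the first correction, which decides marginal cases. If the conjugate entry is positive somewhere and has only simple zeros, the synchronizing coupling strengths have density zero. Finally, we prove that strongly repelling Hindmarsh-Rose neurons synchronize exponentially from every initial state on complete graphs, on rings, and on any connected graph with generic weights.
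\end{abstract}

\maketitle

\section{Introduction}

Complete synchronization, in which all units of a dynamical network follow one trajectory, is usually studied through the master stability function (MSF) \cite{pecora}. For chaotic units the MSF may be positive everywhere, negative on a bounded set, or negative for all sufficiently strong coupling \cite{boccaletti}. The last case is the most useful, because every connected undirected network can then be synchronized. Which case occurs is normally found numerically, one system and one coupling at a time \cite{huang,dayani}.

Most rigorous results concern attractive coupling, which damps the differences between the units. Pogromsky and Nijmeijer \cite{pogromsky} proved global synchronization for coupling of this kind, and Steur et al.\ \cite{steur} applied their method to neurons coupled through the membrane potential. Pereira et al.\ \cite{pereira} treated coupling matrices whose eigenvalues have positive real parts. Saha et al.\ \cite{saha} obtained global synchrony by adding cross-coupling links to a self-coupling. Mirzaei et al.\ \cite{mirzaei} then found that one \emph{repulsive} cross-coupling link can be enough. Their rule is to feed the $i$th variable into the $j$th equation when the linear part $L$ of the vector field has $L_{ij}<0<L_{ji}$. They supported it numerically on ten systems and measured unit basin stability for two Hindmarsh-Rose (HR) neurons. They also reported that the rule fails for the Sprott-H system and cannot predict such failures. In three of their ten examples, synchrony is lost again as the repulsion grows. A cross-coupling matrix is nilpotent and adds no dissipation, so arguments based on damping do not explain these observations.

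This raises the question of which links keep the oscillators synchronized however strong the repulsion becomes. Here we show that the answer depends on the conjugate entry $a=\partial F_i/\partial x_j$ of the full Jacobian and on two averages, and not on $L_{ji}$. For three-dimensional oscillators the condition is
\[
a<0,\qquad D<\zeta<0,
\]
where $D$ is the mean divergence of the flow and $\zeta$ is the mean of an explicit function. We also go beyond linear stability and prove global synchronization of repulsively coupled HR neurons. To our knowledge, neither result was available before. For a constant Jacobian, the limit that we find reduces to the classical root-locus rule \cite{evans}, and synchronization of linear time-invariant units is treated in Ref.~\cite{xia}. The new difficulties are that the Jacobian varies along a chaotic orbit, that $a$ may change sign, and that the global problem is nonlinear.

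The article proceeds as follows. Section~\ref{msf} fixes the MSF setting. Section~\ref{hr} explains the mechanism for HR neurons, Sec.~\ref{general} gives the general condition with examples, and Sec.~\ref{networks} treats networks and global synchronization. Section~\ref{conclusion} concludes. Further examples and the proofs of the two general theorems are in the appendixes.

\section{Synchronization analysis based on MSF}\label{msf}

We consider $N$ oscillators in $\mathbb{R}^d$, $d\ge3$, with a smooth vector field $F$,
\begin{equation}\label{network}
\dot{\mathbf{x}}_p=F(\mathbf{x}_p)-\epsilon\sum_{q=1}^N G_{pq}H\mathbf{x}_q .
\end{equation}
Unless stated otherwise, $G$ is the Laplacian of a connected undirected graph with nonnegative weights, with eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$. Repulsion means $\epsilon<0$. For the link $i\to j$, the only nonzero entry of $H$ is $H_{ji}=1$. The transverse modes of a synchronous solution $\mathbf{s}(t)$ obey
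\begin{equation}\label{variational}
\dot\eta=[J(\mathbf{s}(t))+kH]\eta,\qquad k=-\epsilon\lambda_m ,
\end{equation}
where $J$ is the Jacobian of $F$. Thus $k=-K$ in the notation of Ref.~\cite{mirzaei}.

Let $\A$ be a compact invariant set of the isolated oscillator and $\mu$ an ergodic probability measure on it. We write $\av{\cdot}$ for the $\mu$-average and $D=\av{\tr J}$. A dot on a function of the state denotes its derivative along the flow, and such derivatives have zero average. With $\Phi_T$ the propagator of Eq.~\eqref{variational}, the MSF and its worst case over ergodic measures are
\begin{equation}\label{inf}
\Lambda_\mu(k)=\inf_{T>0}\frac{\av{\ln\|\Phi_T\|}}{T},\qquad
\Lambda_\A(k)=\max_\mu\Lambda_\mu(k)=\inf_{T>0}\max_{\A}\frac{\ln\|\Phi_T\|}{T}.
\end{equation}
Both infima are limits as $T\to\infty$. The second identity holds for any continuous linear equation over a compact invariant set \cite{schreiber}.

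We call a link \emph{synchronizing} if $\Lambda_\A(k)<0$ for all $k$ above some $k_*$. All transverse modes then decay uniformly on every network with $-\epsilon\lambda_2>k_*$. If $\A$ is asymptotically stable for one oscillator, its synchronized copy is then asymptotically stable for the network \cite{ashwin}. A repulsive self-link is never synchronizing, because its Lyapunov exponents add up to $D+k$. We therefore take $i\ne j$.

\section{Results}

We begin with HR neurons, for which the mechanism is easy to see. We then state the general condition, and finally return to HR networks and arbitrary initial states.

\subsection{Coupled Hindmarsh-Rose neurons}\label{hr}

Let $x,y,z\in\mathbb{R}^N$ collect the variables of all neurons, with powers taken componentwise. For the link $1\to3$ and $\kappa=-\epsilon\ge0$, the equations of Ref.~\cite{mirzaei} are
\begin{equation}\label{hrnet}
\dot x=y+f(x)-z+I,\qquad \dot y=1-5x^2-y,\qquad \dot z=-rz+6.4r+Mx,
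\end{equation}
where $f(x)=3x^2-x^3$ and $M=4r+\kappa G$. We allow any $r>0$ and $0\le I\le3.5$, which includes the chaotic values $r=0.006$, $I=3.2$.

The link joins the differences in $x$ and $z$ by a stiff spring. Their amplitude changes at the rate $(f'(x)-r)/2$, which is positive during part of each spike. Synchrony must therefore come from an average over the motion. We control this average by an auxiliary function, a device described in Ref.~\cite{tobasco}. Let $[\,\cdot\,]$ be the mean over the nodes, and put $(x,y)=[xy]$ and $|x|^2=[x^2]$. Define
\begin{equation}
E=\tfrac12|x|^2+\tfrac1{20}|y|^2+\tfrac12(z,M^{-1}z),\qquad h=E+2\big([x]+[y]-[z]/r\big).
\end{equation}

\begin{lemma}\label{aux}
There is a number $E_0$, independent of $\kappa$, such that every solution of Eq.~\eqref{hrnet} exists for all $t\ge0$ and eventually satisfies $E\le E_0$. Moreover,
\begin{equation}\label{hbound}
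\dot h\le-0.4+[x^2-6x].
\end{equation}
\end{lemma}

\begin{proof}
The coupling cancels in the derivative of $E$:
\[
\dot E=\big[3x^3-x^4+Ix+y(x+0.1-0.5x^2)-0.1y^2\big]-r(z,M^{-1}z)+1.6[z].
\]
The form $-x^4-0.5x^2y-0.1y^2$ is negative definite in $(x^2,y)$, and $r(z,M^{-1}z)\ge[z]^2/4$. Hence $\dot E\le C_1-C_2E$ with positive constants independent of $\kappa$, which proves the first claim.

The terms in $z$ are at most $2.56$, and those in $y$ are at most $2.5[(x+0.1-0.5x^2)^2]$. Also,
\[
\frac{d}{dt}\big([x]+[y]-[z]/r\big)=I-5.4-[x^3+2x^2+4x].
\]
Adding these contributions gives
\[
\dot h+[6x-x^2]\le\big[-\tfrac38x^2(x+2)^2-\tfrac54x^2+(I-1.5)x\big]+2I-8.215
\le\tfrac15(I-1.5)^2+2I-8.215 .
\]
The last expression is at most $-0.415$ for $0\le I\le3.5$.
\end{proof}

For one neuron, averaging Eq.~\eqref{hbound} gives $\av{6x-x^2}\le-0.4$. Since $f'(x)\le6x-x^2$, every invariant measure satisfies
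\begin{equation}\label{hrgamma}
\tfrac12\av{f'(x)-r}<-0.2 .
\end{equation}
The fast oscillation is thus damped on average. The remaining difference, in $y$, relaxes at unit rate. These two rates have counterparts for every oscillator.

\subsection{General coupling condition}\label{general}

Fix a link $i\to j$, and let the subscript $l$ stand for the remaining $d-2$ indices. Put $a=J_{ij}$ and, where $a\ne0$,
\begin{equation}\label{Z}
Z=J_{ll}-\frac{J_{lj}J_{il}}{a}.
\end{equation}
The equation $\dot\xi=Z\xi$ describes the perturbations that survive when $\eta_i$ is held at zero. In control theory it is called the zero dynamics \cite{ilchmann}. Let $\zeta$ be its largest Lyapunov exponent with respect to $\mu$, and put
\begin{equation}
\gamma=\tfrac12\big(D-\av{\tr Z}\big).
\end{equation}
For $d=3$ these are simply $\zeta=\av Z$ and $\gamma=(D-\zeta)/2$. The first correction involves $m=J_{lj}/a$, $n=J_{il}/a$ and
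\begin{equation}\label{bc}
b=J_{li}+(Z-J_{ii})m-\dot m,\qquad c=J_{jl}+n(Z-J_{jj})+\dot n .
\end{equation}

\begin{theorem}\label{limit}
Suppose that $a<0$ on $\A$, and let $k\to+\infty$.
\begin{enumerate}
\item[(i)] For every $\mu$, $\limsup\Lambda_\mu(k)\le\max\{\zeta,\gamma\}$. Also, $\limsup\Lambda_\A(k)\le\max_\mu\max\{\zeta,\gamma\}$.
\item[(ii)] If $\mu$ is carried by an equilibrium or a periodic orbit, then $\Lambda_\mu(k)\to\max\{\zeta,\gamma\}$.
\item[(iii)] Suppose that $d=3$ and that $\zeta-\gamma$ has the same strict sign for all ergodic measures on $\A$. Then, uniformly in $\mu$,
\begin{equation}\label{expansion}
\Lambda_\mu(k)=\max\Big\{\zeta-\frac{\chi}{k},\ \gamma+\frac{\chi}{2k}\Big\}+O(k^{-3/2}),\qquad \chi=\av{bc}.
\end{equation}
\end{enumerate}
\end{theorem}

The second theorem shows that the sign of $a$ is essential, even if it is wrong only on a small part of the orbit. We call a zero of $a$ \emph{simple} if $\dot a\neq0$ there, and write $a_+=\max\{a,0\}$.

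\begin{theorem}\label{sign}
Suppose that every zero of $a$ on $\A$, if there is any, is simple. For every $\mu$ the following hold as $R\to\infty$.
\begin{enumerate}
\item[(i)] For $0<\varphi<\pi$,
\[
\liminf R^{-1/2}\Lambda_\mu(Re^{\pm\ii\varphi})\ge\min\{\cos\tfrac\varphi2,\sin\tfrac\varphi2\}\,\av{\sqrt{|a|}}>0 .
\]
\item[(ii)] On the real axis,
\[
\int_0^R\big|\Lambda_\mu(k)-\sqrt k\,\av{\sqrt{a_+}}\big|\,dk=o(R^{3/2}).
\]
In particular, if $a>0$ somewhere on the support of $\mu$, the set $\{k\in[0,R]:\Lambda_\mu(k)\le0\}$ has length $o(R)$.
\end{enumerate}
\end{theorem}

The proofs are in Appendixes~\ref{proof1} and \ref{proof2}. Together the theorems give the coupling condition.

\begin{corollary}\label{criterion}
\begin{enumerate}
\item[(a)] If $a<0$ on $\A$, and $\zeta<0$ and $\gamma<0$ for every $\mu$, the link is synchronizing. For $d=3$ the last two inequalities read $D<\zeta<0$.
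\item[(b)] If the link is synchronizing, then $a<0$, $\zeta\le0$ and $\gamma\le0$ on every equilibrium and periodic orbit in $\A$ on which all zeros of $a$ are simple.
\item[(c)] Let $d=3$ and $a<0$ on $\A$, and suppose that every ergodic measure is a weak limit of periodic-orbit measures on $\A$. Then $\Lambda_\A(k)\to\max_\mu\max\{\zeta,\gamma\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{limit}(i). For (b), take the orbit itself as the invariant set. Theorem~\ref{sign}(ii) gives $a\le0$ on it. A simple zero would be a change of sign, so $a<0$, and Theorem~\ref{limit}(ii) applies. For (c), combine Theorem~\ref{limit}(i) and (ii), noting that $\zeta$ and $\gamma$ are averages of continuous functions.
\end{proof}

The density assumption in (c) holds for hyperbolic attractors \cite{sigmund}. Reversing the sign of $x_j$ reverses $a$ and $k$ and preserves $\zeta$ and $\gamma$, so the results also cover attractive cross-coupling.

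For HR neurons, $a=-1$, $\zeta=-1$, and $\gamma$ is the average in Eq.~\eqref{hrgamma}. The link $1\to3$ is therefore synchronizing on every compact invariant set. We give five more examples here and six in Appendix~\ref{examples}.

\begin{enumerate}
\item \emph{Chen system}, $F=(35(y-x),\,28y-(7+z)x,\,xy-\frac83z)$, link $2\to1$. The function $q=z-x^2/70$ obeys $\dot q\ge-\frac83q$, which gives the known bound $z\ge x^2/70$ on compact invariant sets \cite{leonov}. Hence $a=-(7+z)<0$. Using $xy=\dot z+\frac83z$ in $Z=-\frac83-xy/(7+z)$, and putting $\vartheta=\av{z/(7+z)}\in[0,1)$, we find
\[
\zeta=-\tfrac83(1+\vartheta)\le-\tfrac83,\qquad \gamma=-\tfrac72+\tfrac43\vartheta<-\tfrac{13}6 .
\]
The link is synchronizing.

\item \emph{R\"ossler oscillator}, $F=(-y-z,\,x+0.2y,\,0.2+z(x-5.7))$, link $1\to2$, with $\A$ in the half-space $z>0$. Here $a=-1$ and $\gamma=0.1$. Averaging $\dot z/z$ gives $\zeta=\av{x-5.7}=-0.2\av{1/z}<0$. Thus $\Lambda_\mu\to0.1$, and the synchronization region is bounded.

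\item \emph{Sprott-H system}, $F=(z^2-y,\,x+0.5y,\,x-z)$, link $1\to2$. Here $a=-1$, $\zeta=-1$ and $D=-1/2$, so $\Lambda_\mu\to1/4$. This explains why the rule of Ref.~\cite{mirzaei} fails here at strong coupling. The slow mode contracts faster than volume does, and the fast modes must expand.

\item \emph{Sprott-I system}, $F=(-0.2y,\,x+z,\,x+y^2-z)$, link $1\to2$. Here $a=-0.2$, $\zeta=-1$ and $\gamma=0$, so the limit is marginal. We have $b=1+10y+10\dot y$, $c=1$ and $\av y=0$, so $\chi=1$ and
\[
\Lambda_\mu(k)=\frac1{2k}+O(k^{-3/2}).
\]
The synchronization region is bounded, as observed in Ref.~\cite{mirzaei}.

\item \emph{Lorenz system with $y$ reversed}, $F=(-10(x+y),\,xz-28x-y,\,-xy-\frac83z)$, link $1\to2$. No conjugate entries of $L$ have opposite signs, so the earlier rule proposes no link. Yet $a=-10$, $\zeta=-8/3$ and $\gamma=-11/2$, so the link is synchronizing and $\Lambda_\mu\to-8/3$.
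\end{enumerate}

\begin{remark}
These results concern strong coupling. They do not locate thresholds or bounded windows at moderate coupling. For a single chaotic measure outside the hypothesis of Theorem~\ref{limit}(iii), that theorem gives only an upper bound, since Lyapunov exponents can drop under small perturbations \cite{bochi}. If a chaotic attractor is tangent to the surface $a=0$, Theorem~\ref{sign} does not apply to it as a whole, but Corollary~\ref{criterion}(b) still applies to its periodic orbits.
\end{remark}

\subsection{Network motifs and larger networks}\label{networks}

A synchronizing link works locally on every connected undirected network. Directed networks behave differently. If $G$ has a nonreal eigenvalue, the triangularized variational equation contains a diagonal block \eqref{variational} with nonreal $k$. Under the hypothesis of Theorem~\ref{sign}, synchrony is then linearly unstable for all large $|\epsilon|$. This applies to the HR and Chen links above.

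We now turn to arbitrary initial states. Let $e_2,\dots,e_N$ be real orthonormal eigenvectors of $G$ for $\lambda_2,\dots,\lambda_N$. We call the network \emph{nonresonant} if
\begin{equation}\label{nonres}
[e_me_{m'}e_{m''}]=0\quad\text{whenever}\quad\sqrt{\lambda_m}+\sqrt{\lambda_{m'}}=\sqrt{\lambda_{m''}},\qquad m,m',m''\ge2,
\end{equation}
where indices may repeat. The condition does not depend on the choice of eigenvectors.

\begin{theorem}\label{global}
Let $r>0$ and $0\le I\le3.5$. For every nonresonant network there is a $\kappa_0$ such that, for $\kappa>\kappa_0$, every solution of Eq.~\eqref{hrnet} is bounded for $t\ge0$ and satisfies
\[
\max_{p,q}\|\mathbf{x}_p(t)-\mathbf{x}_q(t)\|=O(e^{-t/6}).
\]
The threshold $\kappa_0$ does not depend on the initial state.
\end{theorem}

\begin{proof}
We weight the transverse energy by $e^h$ and remove the oscillating part of its derivative by averaging. Averaging over fast oscillations was used for harmonic oscillators with nonlinear dampers by Tuna \cite{tuna}.

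By Lemma~\ref{aux} we may assume $E\le E_0$. On this set $x$, $y$, $[z]$, $M^{-1/2}z$, $h$, $\dot h$ and $[\dot x]$ are bounded independently of $\kappa$. All constants below may depend on $G$, $r$ and $I$, but not on $\kappa\ge1$. Put
\[
X=[x],\quad u=x-X,\quad v=y-[y],\quad w=M^{-1/2}(z-[z]),\quad \psi=u+\ii w,\quad W=|\psi|^2 .
\]
If $\Pi$ denotes subtraction of the node mean, then
\[
\dot\psi=\ii M^{1/2}\psi+v+\Pi f(x)-\ii rw,\qquad \dot v=-v-5\Pi x^2 .
\]
We have $|\Pi f(x)|+|\Pi x^2|\le C|u|$ and $\|M^{1/2}-\sqrt\kappa\,G^{1/2}\|\le2\sqrt r$. Hence
\begin{equation}\label{fastflow}
\dot\psi=\ii\sqrt\kappa\,G^{1/2}\psi+O(|\psi|+|v|),\qquad \dot v=O(|\psi|+|v|),\qquad \frac{d}{dt}|v|^2\le-|v|^2+CW .
\end{equation}

Expanding $f$ about $X$ gives
\[
\dot W=2(u,v)+2f'(X)|u|^2+6(1-X)[u^3]-2[u^4]-2r|w|^2 .
\]
Let $S=(|u|^2-|w|^2)/2$, so that $|u|^2=W/2+S$ and $|w|^2=W/2-S$. Then $[u^4]\ge|u|^4\ge W^2/4+WS$, and Eq.~\eqref{hbound} reads $\dot h\le-0.4+X^2-6X+W/2+S$. Combining these with $f'(X)=6X-3X^2$, we obtain
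\begin{equation}\label{weighted}
\frac{d}{dt}(e^hW)\le-(0.4+r+2X^2)\,e^hW+e^h\Big\{2(u,v)+\big(2f'(X)+2r-W\big)S+6(1-X)[u^3]\Big\}.
\end{equation}

Write $\psi=\sum_{m\ge2}\psi_me_m$. Under the linear flow $\psi'=\ii G^{1/2}\psi$, the coefficient $\psi_m$ rotates with frequency $\sqrt{\lambda_m}$. The functions $u$, $S$ and $[u^3]$ are homogeneous polynomials in $\psi_m$ and $\bar\psi_m$ of degrees one, two and three. Their monomials have the frequencies
\[
\pm\sqrt{\lambda_m},\qquad \pm2\sqrt{\lambda_m},\qquad \pm\sqrt{\lambda_m}\pm\sqrt{\lambda_{m'}}\pm\sqrt{\lambda_{m''}},
\]
respectively. By Eq.~\eqref{nonres}, no monomial of frequency zero occurs. Divide each monomial by $\ii$ times its frequency. This gives real homogeneous polynomials $Q_1$ (vector valued), $Q_2$ and $Q_3$ whose derivatives along the linear flow are $u$, $S$ and $[u^3]$. Set
\[
Q=e^h\Big\{2(Q_1,v)+\big(2f'(X)+2r-W\big)Q_2+6(1-X)Q_3\Big\}.
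\]
Then $|Q|\le C(W+|v|^2)$. By Eq.~\eqref{fastflow} and the boundedness of $\dot h$, $\dot X$ and $\dot W$, the derivative $\dot Q$ equals $\sqrt\kappa$ times the last term of Eq.~\eqref{weighted}, up to $O(W+|v|^2)$. Therefore $\mathcal{V}=e^hW+\delta|v|^2-Q/\sqrt\kappa$ satisfies
\[
\dot{\mathcal{V}}\le-0.4e^hW-\delta|v|^2+C\delta W+C\kappa^{-1/2}(W+|v|^2).
\]
Choose $\delta>0$ small and then $\kappa$ large. Then $\mathcal{V}$ is comparable to $W+|v|^2$ and $\dot{\mathcal{V}}\le-\mathcal{V}/3$, which proves the theorem.
\end{proof}

The following families are nonresonant. They include the pair, the four-node complete network and the 20-node ring of HR neurons studied in Ref.~\cite{mirzaei}.

\begin{proposition}
A connected network is nonresonant in each of these cases:
\begin{enumerate}
\item[(a)] $\lambda_N<4\lambda_2$, as for two nodes and for every complete graph;
\item[(b)] it is a Cayley graph of a finite abelian group, such as a ring with any coupling range, a periodic lattice or a hypercube;
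\item[(c)] its graph is arbitrary and its edge weights lie outside a set of Lebesgue measure zero.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) the frequency relation in Eq.~\eqref{nonres} has no solution.

In case (b) the eigenspaces are spanned by characters $\phi$. If $\Sigma$ is the symmetric generating set, the eigenvalue is $\lambda(\phi)=\|1-\phi\|^2$, where $\|\phi\|^2=\frac12\sum_{g\in\Sigma}|\phi(g)|^2$. The mean $[\phi\phi'\overline{\phi''}]$ vanishes unless $\phi''=\phi\phi'$. If the three characters are nontrivial, then $1$, $\phi$ and $\phi\phi'$ are distinct points of a sphere and are not collinear. The strict triangle inequality gives $\sqrt{\lambda(\phi\phi')}<\sqrt{\lambda(\phi)}+\sqrt{\lambda(\phi')}$. For the ring, this is the familiar absence of three-wave resonances in oscillator chains \cite{onorato}.

In case (c), take the product of $(\lambda_m+\lambda_{m'}-\lambda_{m''})^2-4\lambda_m\lambda_{m'}$ over all $m,m',m''\ge2$. It vanishes exactly when the frequency relation has a solution. It is symmetric in $\lambda_2,\dots,\lambda_N$ and hence a polynomial in the weights, so it suffices to show that it is not identically zero. Give the edges of a spanning tree the weights $t,t^2,\dots,t^{N-1}$, and the other edges weight zero. The incidence matrix of the tree has full rank, so the min-max principle shows that $\lambda_{m+1}/t^m$ stays between positive constants. For large $t$ consecutive nonzero eigenvalues have ratios above $4$, and the relation has no solution.
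\end{proof}

\section{Conclusion}\label{conclusion}

We have replaced an empirical rule for repulsive cross-coupling by a condition with proof. A strong link with $a<0$ turns two transverse directions into a fast oscillation. The other directions follow the zero dynamics, and the oscillation receives whatever volume contraction is left. In three dimensions this leads to $D<\zeta<0$. The condition proves synchronization for the HR and Chen links, and it proves its loss at strong coupling for the R\"ossler, Sprott-H and Sprott-I links. For HR neurons on nonresonant networks, synchronization is global.

Some questions remain. Our thresholds are not explicit, so we do not recover the numerical values of Ref.~\cite{mirzaei}. For resonant networks, such as the unweighted four-node star, we have proved only local synchronization of HR neurons. We do not know whether such networks can sustain asynchronous states at arbitrarily strong repulsion.

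\appendix

\section{Further examples}\label{examples}

Table~\ref{table} lists the remaining systems of Ref.~\cite{mirzaei}, which come from Refs.~\cite{sprott,jafari}. In each case $a$ is a negative constant. The entries follow from Eqs.~\eqref{Z} and \eqref{bc}, together with $\av z=0$ for NE3 and $\av z=\av x$ for Sprott-O. The hypothesis of Theorem~\ref{limit}(iii) always holds for Sprott-M and Sprott-S. It holds for NE3, Sprott-O and Sprott-P if $D<0$ for all $\mu$, and for Sprott-K if $D>-3$ for all $\mu$. The last column assumes these conditions.

\begin{table}[h]
\caption{Leading behavior of the MSF at strong repulsion.\label{table}}
\begin{ruledtabular}
\begin{tabular}{llccccc}
System & $F$ & Link & $D$ & $\zeta$ & $\gamma$ & $\Lambda_\mu(k)$\\ \hline
NE3 & $(y,\ z,\ 1-y+0.1x^2+1.1xz)$ & $3\to2$ & $1.1\av x$ & $2D/11$ & $9D/22$ & $2D/11$\\
Sprott-K & $(xy-z,\ x-y,\ x+0.3z)$ & $1\to3$ & $\av y-0.7$ & $-1$ & $(D+1)/2$ & $(D+1)/2$\\
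Sprott-M & $(-z,\ -x^2-y,\ 1.7+1.7x+y)$ & $1\to3$ & $-1$ & $-1$ & $0$ & $-\av x/k$\\
Sprott-O & $(y,\ x-z,\ x+xz+2.7y)$ & $2\to3$ & $\av x$ & $0$ & $D/2$ & $-(1+2D)/k$\\
Sprott-P & $(2.7y+z,\ y^2-x,\ x+y)$ & $2\to1$ & $2\av y$ & $0$ & $D/2$ & $-(1+D)/k$\\
Sprott-S & $(-x-4y,\ x+z^2,\ 1+x)$ & $1\to2$ & $-1$ & $0$ & $-1/2$ & $-2\av z/k$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Proof of Theorem~\ref{limit}}\label{proof1}

We use the normal form associated with the zero dynamics \cite{ilchmann}, followed by classical asymptotic block diagonalization \cite{wasow}. For fixed large $k$, each change of variables is bounded on $\A$ with bounded inverse, and so preserves Lyapunov exponents.

\emph{Step 1: normal form.} Write $(u,v,w)=(\eta_i,\eta_j,\eta_l)$, $V=v+nw$ and $\xi=w-mu$. Substitution in Eq.~\eqref{variational} gives
\[
\dot u=J_{ii}u+aV,\qquad \dot V=(k+q)u+gV+c\,\xi,\qquad \dot\xi=bu+Z\xi ,
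\]
where $g=J_{jj}+nJ_{lj}$ and $q=J_{ji}+nJ_{li}+cm$. Note that $J_{ii}+g+\tr Z=\tr J$. With $\rho=\sqrt k$, $\omega=\sqrt{-a}$ and $U=\rho u/\omega$,
\[
\dot U=-\rho\omega V+(J_{ii}-\dot\omega/\omega)U,\qquad
\dot V=\rho\omega U+gV+c\,\xi+\rho^{-1}q\omega U,\qquad
\dot\xi=Z\xi+\rho^{-1}\omega bU .
\]
Let $Y=(U+\ii V,\,U-\ii V,\,\xi)$, with blocks labeled $+$, $-$, $0$. Then
\[
\dot Y=(\rho\Omega+B_0+\rho^{-1}B_1)Y,\qquad \Omega=\operatorname{diag}(\ii\omega,-\ii\omega,0).
\]
The diagonal blocks of $B_0$ are $\Gamma,\Gamma,Z$, where $\Gamma=(J_{ii}+g-\dot\omega/\omega)/2$ has mean $\gamma$. We shall also need
\begin{equation}\label{entries}
(B_0)_{\pm0}=\pm\ii c,\qquad (B_0)_{0\pm}=0,\qquad (B_1)_{0\pm}=\omega b/2,\qquad (B_1)_{00}=0 .
\end{equation}

\emph{Step 2: decoupling.} Put $Y=P\tilde Y$ with $P=\sum_{p=0}^3\rho^{-p}P_p$. Here $P_0$ is the identity, $P_{-1}=0$, and $P_1,P_2,P_3$ have zero diagonal blocks. For $p=0,1,2$ we solve
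\[
\Delta^{(p)}+P_{p+1}\Omega-\Omega P_{p+1}=B_0P_p+B_1P_{p-1}-\dot P_p-\sum_{p'=1}^pP_{p'}\Delta^{(p-p')}
\]
with $\Delta^{(p)}$ block diagonal. The diagonal blocks determine $\Delta^{(p)}$. The other blocks determine $P_{p+1}$ as a smooth function of the state, because $\omega$ is bounded away from zero. Uniformly on $\A$, we obtain
\begin{equation}\label{decoupled}
\dot{\tilde Y}=\big[\Delta+O(\rho^{-3})\big]\tilde Y,\qquad \Delta=\rho\Omega+\operatorname{diag}(\Gamma,\Gamma,Z)+\rho^{-1}\Delta^{(1)}+\rho^{-2}\Delta^{(2)} .
\end{equation}

\emph{Step 3: parts (i) and (ii).} Let $\Psi_T$ be the propagator of $\rho\Omega+\operatorname{diag}(\Gamma,\Gamma,Z)$. Its norm does not depend on $\rho$, and its largest exponent is $\max\{\zeta,\gamma\}$. Since $\Omega$ is skew-Hermitian, variation of constants shows that, for fixed $T$, the propagator of Eq.~\eqref{decoupled} is $\Psi_T+O(\rho^{-1})$ uniformly on $\A$. Equation~\eqref{inf} gives
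\[
\limsup\Lambda_\mu(k)\le T^{-1}\av{\ln\|\Psi_T\|},\qquad \limsup\Lambda_\A(k)\le T^{-1}\max_\A\ln\|\Psi_T\| .
\]
Letting $T\to\infty$ proves (i).

For (ii), let $T$ be the period, or any positive number for an equilibrium. As $\rho$ varies, $\Psi_T$ stays in a compact set of matrices, and its spectral radius is $\exp(T\max\{\zeta,\gamma\})$. The spectral radius is uniformly continuous on compact sets, which proves (ii).

\emph{Step 4: part (iii).} Now $\Delta=\operatorname{diag}(\Delta_+,\Delta_-,\Delta_0)$ has scalar entries. Complex conjugation combined with the exchange of $+$ and $-$ preserves the recursion, so $\Delta_-=\bar\Delta_+$ and $\Delta_0$ is real. Equation~\eqref{entries} gives $(P_1)_{\pm0}=-c/\omega$, then $\Delta^{(1)}_{00}=0$ and $\Delta^{(2)}_{00}=(B_1P_1)_{00}=-bc$. Changes of variables preserve the mean real part of the trace. Hence
\begin{equation}\label{means}
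\av{\Delta_0}=\zeta-\chi/k,\qquad \av{\operatorname{Re}\Delta_+}=\gamma+\chi/(2k)+O(\rho^{-3}).
\end{equation}

By hypothesis, $\beta=Z-\Gamma$ has a mean of one strict sign for all invariant measures. For some $T$, its running average $\beta_T=T^{-1}\int_0^T\beta(\mathbf{s}(t))\,dt$ then has that sign everywhere on $\A$. Otherwise a limit of orbit averages would be an invariant measure violating the hypothesis. The function $\ell=T^{-1}\int_0^T(T-t)\beta(\mathbf{s}(t))\,dt$ satisfies $\dot\ell=\beta_T-\beta$. Multiply the last component of $\tilde Y$ by $e^\ell$. This preserves Eq.~\eqref{means} and makes $\Delta_0-\operatorname{Re}\Delta_+$ of one sign and bounded away from zero for large $\rho$.

Let $\Delta_*$ be the larger of $\Delta_0$ and $\operatorname{Re}\Delta_+$. No solution grows at an instantaneous rate above $\Delta_*+O(\rho^{-3})$. Split $\tilde Y$ into the pair $(+,-)$ and the component $0$. The cone in which the part with rate $\Delta_*$ is the longer one is forward invariant, because the gap exceeds the remainder. Inside the cone that part grows at the rate $\Delta_*+O(\rho^{-3})$. Thus $\Lambda_\mu=\av{\Delta_*}+O(\rho^{-3})$, which is Eq.~\eqref{expansion}. \qed

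\section{Proof of Theorem~\ref{sign}}\label{proof2}

We first prove growth for complex $k$, using the idea that the absence of bounded solutions forces exponential behavior \cite{sacker}. We then pass to real $k$ by subharmonicity, in the spirit of Refs.~\cite{herman,craig}. By conjugation it suffices to take $k=Re^{\ii\varphi}$. Fix
\[
0<\theta<\min\{\cos(\varphi/2),\sin(\varphi/2)\}.
\]

\emph{Step 1: limit systems.} With $(u,v,w)=(\eta_i,\eta_j,\eta_l)$, put
\[
\alpha=R^{1/3}a,\qquad \sigma=R^{1/3}(1+\alpha^2)^{1/4},\qquad d\tau=\sigma\,dt,\qquad Y=(U,v,W)=(Ru/\sigma,\,v,\,\sigma w).
\]
We have $R^{1/3}\le\sigma\le CR^{1/2}$. Up to errors $O(R^{-1/3})$ in the coefficients, Eq.~\eqref{variational} becomes
\begin{equation}\label{scaled}
U'=\frac{\alpha v}{(1+\alpha^2)^{1/2}}+\frac{J_{il}W}{(1+\alpha^2)^{3/4}}-\ell U,\qquad v'=e^{\ii\varphi}U,\qquad W'=J_{lj}v+\ell W ,
\end{equation}
where a prime denotes $d/d\tau$ and $\ell=\frac12\dot a\,\alpha(1+\alpha^2)^{-5/4}$. Also $\alpha'=\dot a\,(1+\alpha^2)^{-1/4}$ and $\mathbf{s}'=O(R^{-1/3})$.

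Along any sequence $R\to\infty$ and any sequence of base points, a subsequence of these systems converges on bounded $\tau$-intervals. In the limit $J$ and $\nu=\dot a$ are constant, and there are two cases.
\begin{itemize}
\item $\alpha\equiv\pm\infty$. The matrix is a constant diagonalizable matrix $A_\pm$. Its nonzero eigenvalues are the two square roots of $\pm e^{\ii\varphi}$, and one of them has real part greater than $\theta$.
\item $\alpha$ is finite. The limiting base point is a zero of $a$, so $\nu\ne0$. Then $|\alpha|^{3/2}\sim\frac32|\nu\tau|$, and the matrix is $A_\pm+O(1/|\tau|)$ at each end.
\end{itemize}

\emph{Step 2: no limit system has a nonzero solution with $|Y(\tau)|\le Ce^{\theta\tau}$ for all real $\tau$.} In the first case this holds because no eigenvalue has real part $\theta$.

In the second case, diagonalize the limiting matrix at $\tau=+\infty$. Write $Y=(Y_1,Y_2)$, where $Y_1$ is the growing component. For large $\tau$ the cone $|Y_1|\ge|Y_2|$ is forward invariant, and nonzero solutions in it grow faster than $e^{\theta\tau}$. Our solution therefore stays outside it. Then $|Y_2|'\le C|Y_2|/\tau$, so $Y$ grows at most polynomially.

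Now use $s=\alpha/\nu$ as the time, and put $\tilde u=(1+\alpha^2)^{1/4}U$ and $\tilde w=(1+\alpha^2)^{-1/4}W$. The limit system becomes
\[
\frac{d\tilde u}{ds}=\nu sv+J_{il}\tilde w,\qquad \frac{dv}{ds}=e^{\ii\varphi}\tilde u,\qquad \frac{d\tilde w}{ds}=J_{lj}v .
\]
The solution grows at most polynomially as $s\to+\infty$. It decays faster than any exponential as $s\to-\infty$, since $|\tau|$ is of order $|s|^{3/2}$. Hence $\hat v(p)=\int_{\mathbb{R}}e^{-ps}v\,ds$ is analytic for $\operatorname{Re}p>0$ and bounded on vertical lines. Transforming the system gives
\[
\nu\frac{d\hat v}{dp}=\Big(\frac{J_{il}J_{lj}}{p}-e^{-\ii\varphi}p^2\Big)\hat v,\qquad\text{so}\qquad
\hat v=C\,p^{J_{il}J_{lj}/\nu}\exp\Big(-\frac{e^{-\ii\varphi}p^3}{3\nu}\Big).
\]
On $p=1+\ii y$, the exponent has real part $y^3\sin\varphi/(3\nu)+O(y^2)$, which tends to $+\infty$ at one end. Thus $C=0$ and $v=0$. The transformed equations then give $\tilde u=0$ and $\tilde w=0$.

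\emph{Step 3: part (i).} Put $\mathcal{N}(\tau)=e^{-\theta\tau}|Y(\tau)|$. There is a length $T$ such that, for all large $R$, every solution over every orbit in $\A$ satisfies
\begin{equation}\label{doubling}
\max_{|\tau'-\tau|\le T}\mathcal{N}(\tau')\ge2\,\mathcal{N}(\tau)\qquad\text{for all }\tau .
\end{equation}
Otherwise there are violations with $T,R\to\infty$. After translation and normalization, a subsequence converges to a solution excluded by Step 2.

Zeros of $a$ are isolated along orbits, so $\mu\{|a|\ge\delta\}>0$ for some $\delta>0$. Start an orbit in this set. For large $R$ the system on $[0,T]$ is uniformly close to $A_+$ or $A_-$. The solution starting at the growing eigenvector therefore has $\mathcal{N}<2\mathcal{N}(T)$ on $[0,T]$. By Eq.~\eqref{doubling}, the maximum of $\mathcal{N}$ on $[0,2T]$ is attained at some $\tau_1>T$ and is at least $2\mathcal{N}(T)$. Since $\mathcal{N}\le\mathcal{N}(\tau_1)$ on $[\tau_1-T,\tau_1]$, the argument repeats at $\tau_1$. We obtain increasing times along which $\mathcal{N}\to\infty$, so $\limsup\tau^{-1}\ln|Y|\ge\theta$.

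For almost every starting point, $\tau/t\to\av\sigma\ge\sqrt R\,\av{\sqrt{|a|}}$. Hence $\Lambda_\mu(k)\ge\theta\sqrt R\,\av{\sqrt{|a|}}$ for large $R$, which proves (i).

\emph{Step 4: upper bounds.} The variables $(\max\{1,|k|^{1/2}\}u,v,w)$ show that $\Lambda_\mu(k)\le C(1+|k|^{1/2})$ for all complex $k$. For real $k\to\pm\infty$, use these variables and the time $|k|^{1/2}t$. On bounded intervals the system converges, uniformly in the base point, to the frozen system
\[
U'=av+J_{il}w,\qquad v'=\pm U,\qquad w'=0 .
\]
Its matrix $B$ has eigenvalues with largest real part $\sqrt{(\pm a)_+}$. By Eq.~\eqref{inf}, $\limsup|k|^{-1/2}\Lambda_\mu(k)\le T^{-1}\av{\ln\|e^{TB}\|}$ for each $T$. Letting $T\to\infty$, dominated convergence gives
\begin{equation}\label{upper}
\limsup_{k\to\pm\infty}|k|^{-1/2}\Lambda_\mu(k)\le\av{\sqrt{(\pm a)_+}} .
\end{equation}

\emph{Step 5: part (ii).} The propagator is entire in $k$. Thus $\Lambda_\mu$ is subharmonic, being the decreasing limit of the subharmonic functions $T^{-1}\av{\ln\|\Phi_T\|}$ along $T=2^n$. For $R\ge1$ put $f_R(z)=R^{-1/2}\Lambda_\mu(Rz)$, and for real $x$ put $f_\infty(x)=\av{\sqrt{(xa)_+}}$. Let $d\mathcal{P}=dx/[\pi(1+x^2)]$. Since $f_R(z)\le C(1+|z|^{1/2})$, the Poisson inequality in the upper half-plane gives $f_R(\ii)\le\int f_R\,d\mathcal{P}$. Part (i) with $\varphi=\pi/2$ now yields
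\[
\liminf_{R\to\infty}\int f_R\,d\mathcal{P}\ge\frac{\av{\sqrt{|a|}}}{\sqrt2}=\int f_\infty\,d\mathcal{P},
\]
where we used $\int_0^\infty\sqrt x\,(1+x^2)^{-1}dx=\pi/\sqrt2$. By Eq.~\eqref{upper} and dominated convergence, $\int(f_R-f_\infty)_+\,d\mathcal{P}\to0$. Together these imply $\int|f_R-f_\infty|\,d\mathcal{P}\to0$, and restriction to $0\le x\le1$ gives the integral estimate in (ii).

Finally, if $a>0$ somewhere on the support of $\mu$, then $f_\infty(x)>0$ for all $x>0$. The length of $\{x\in[0,1]:f_R(x)\le0\}$ therefore tends to zero. \qed

\end{document}
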